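\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\sm{\setminus}
\def\genus{\operatorname{genus}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Commutator subgroups of weight one]{Knot groups whose commutator subgroup has weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 20F05, 57K31}
\keywords{Knot group, weight, knot genus, twisted homology, $\ell^2$--Betti number}

\begin{abstract}
The weight of a group is the least number of elements that normally generate it. Simon asked for which knots the commutator subgroup of the knot group has infinite weight, and he conjectured that this holds for all satellites of winding number zero. We show that every non--trivial knot has such a satellite for which the weight is one. We also construct hyperbolic knots of every genus for which the weight is one. More generally, for every monic Alexander polynomial $\Delta$ and every $g>\frac12\deg\Delta$ we find the least possible weight among knots with polynomial $\Delta$ and genus $g$.

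It follows that the inequality between the weight and the first $\ell^2$--Betti number conjectured by Osin and Thom fails, by an arbitrarily large amount, for torsion--free Kleinian groups. These groups are not finitely generated.
\end{abstract}
\maketitle

%===========================================
\section{Introduction}

\subsection{Definitions and history}
The \emph{weight}, or normal rank, of a group $G$ is the least cardinality $w(G)$ of a subset whose normal closure is $G$. For a knot $K\subset S^3$ we denote the exterior by $X(K)$, the knot group by $\pi_K$ and its commutator subgroup by $\pi_K'$. We put
\[ w(K):=w(\pi_K').\]
Here $\pi'_K$ is regarded as an abstract group, so conjugation by a meridian is not allowed.

By Stallings' theorem \cite{St62} the group $\pi'_K$ is finitely generated exactly when $K$ is fibered. It is then free, and $w(K)=2\genus(K)$. In Problem~1.14 of Kirby's list \cite{Ki97} Simon asked for a characterization of the knots with $w(K)=\infty$. He conjectured that $w(K)=\infty$ whenever $K$ has a companion of winding number zero.

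There are some elementary restrictions. If $w(K)$ is finite, then the Alexander polynomial $\Delta_K$ is monic and
\begin{equation}\label{eq:bounds}
\deg\Delta_K\;\le\; w(K)\;\le\; 2\genus(K),
\end{equation}
see Proposition \ref{prop:bounds}. In particular $w(K)=1$ forces $\Delta_K=1$.

A second line of work suggests which end of \eqref{eq:bounds} to expect. Osin and Thom \cite[Conjecture~1.3]{OT13} conjectured that every non--trivial torsion--free countable group satisfies
\begin{equation}\label{eq:OT}
b_1^{(2)}(G)\le w(G)-1.
\end{equation}
Work of Friedl and L\"uck \cite{FLu19} gives $b_1^{(2)}(\pi'_K)\ge 2\genus(K)-1$. For $G=\pi'_K$ the inequality \eqref{eq:OT} would thus imply that $w(K)$ is either $2\genus(K)$ or infinite. Fisher and Lodha \cite{FLo26} recently disproved the conjecture of Osin and Thom, using groups which are not finitely generated. We will see that it already fails for commutator subgroups of hyperbolic knot groups.

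\subsection{Small weight and large genus}
Our main theorem says that the genus of any knot can be raised at will, at the cost of one normal generator of the commutator subgroup.

\begin{theorem}\label{thm:main}
Let $J$ be a knot and let $g>\genus(J)$. There exist infinitely many hyperbolic knots $K$ with the following properties.
\begin{enumerate}
\item $\genus(K)=g$ and $\Delta_K=\Delta_J$.
\item There is an element $\a\in\pi'_K$ with $\pi'_K/\nc{\a}\cong\pi'_J$, where the normal closure is taken in $\pi'_K$.
\item If $J$ is fibered and non--trivial, then $w(K)=\deg\Delta_J$.
\end{enumerate}
\end{theorem}

By Burde \cite{Bu66} every monic Alexander polynomial $\Delta$ belongs to a fibered knot, whose genus is $\frac12\deg\Delta$. So Theorem \ref{thm:main} and \eqref{eq:bounds} give the following.

\begin{corollary}\label{cor:min}
Let $\Delta$ be a monic Alexander polynomial and let $g>\frac12\deg\Delta$. The minimum of $w(K)$ over all knots of genus $g$ with $\Delta_K=\Delta$ equals $\max\{1,\deg\Delta\}$. It is attained by infinitely many hyperbolic knots. In particular there are hyperbolic knots of every genus $g\ge1$ with $w(K)=1$.
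\end{corollary}

\subsection{Satellite knots}
A variation of the construction disproves Simon's conjecture, for every companion and with the smallest possible weight.

\begin{theorem}\label{thm:sat}
Every non--trivial knot $C$ has a satellite $K$ of winding number zero with $\Delta_K=1$ and $w(K)=1$.
\end{theorem}

\subsection{The first $\ell^2$--Betti number}

\begin{theorem}\label{thm:l2}
For every $g\ge1$ there is a torsion--free discrete subgroup $G\subset\mathrm{PSL}(2,\C)$, namely the commutator subgroup of a hyperbolic knot group, with
\[ w(G)=1\quad\mbox{and}\quad b_1^{(2)}(G)\ge 2g-1.\]
\end{theorem}

Thus \eqref{eq:OT} fails for 3--manifold groups, for linear groups and for residually finite groups. We do not answer the question, raised in \cite{FLo26}, whether \eqref{eq:OT} holds for all \emph{finitely generated} torsion--free groups. Nor do we decide which of the intermediate values allowed by \eqref{eq:bounds} occur.

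\subsection{Outline of the paper}
We start from a Seifert surface of $J$ with trivial handles added, and we do surgery on a link in its complement. In the infinite cyclic cover, killing one curve undoes the surgery in one layer. The trivial handles of that layer then become compressible again, and this undoes the surgery in both neighboring layers. The same kind of chain reaction makes Whitehead's open manifold simply connected \cite{Wh35}. The Alexander polynomial does not see the new handles, so we compute the genus with twisted homology.

Section \ref{sec:prelim} contains the tools. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorems \ref{thm:sat} and \ref{thm:l2} in Section \ref{sec:appl}.

\medskip
\noindent{\bf Notations and conventions:} Manifolds are smooth and oriented, and Seifert surfaces are connected. We write $[x,y]=xyx^{-1}y^{-1}$, and $\nu c$ for an open tubular neighborhood of $c$. A link in a 3--manifold is an \emph{unlink} if its components bound disjoint embedded disks. If $\ell$ is a simple closed curve in the boundary of a 3--manifold $Y$, then $Y[\ell]$ is the result of attaching a 2--handle along $\ell$. A loop \emph{dies} in a quotient of a fundamental group if its conjugacy class has trivial image.

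%===========================================
\section{Seifert surfaces, twisted homology and unlinks}\label{sec:prelim}

\subsection{The infinite cyclic cover}\label{sec:cover}
Let $F$ be a Seifert surface of a knot $K$. Its \emph{complement} is
\[ Y=S^3\sm\operatorname{int}(F\times[-1,1]).\]
For $A\subset F$ we write $A^\pm=A\times\{\pm1\}\subset\partial Y$. Gluing $F^+$ to $F^-$ gives $X(K)$. The infinite cyclic cover of $X(K)$, whose fundamental group is $\pi'_K$, is a union of copies $Y_s$, $s\in\Z$, of $Y$. We number them so that $F^+\subset Y_s$ is glued to $F^-\subset Y_{s+1}$.

\begin{proposition}\label{prop:bounds}
The weight $w(K)$ is finite if and only if $\pi'_K$ is normally generated by the fundamental group of one lift of $F$. In that case $\Delta_K$ is monic and \eqref{eq:bounds} holds.
\end{proposition}

\begin{proof}
Suppose that finitely many elements normally generate $\pi'_K$. They are carried by $Y_{-r}\cup\dots\cup Y_r$ for some $r$. Collapsing this connected subspace to a point therefore gives a simply connected space. By translating the two ends we see that this space is homeomorphic to the one obtained by collapsing $F^-\subset Y_0$. Hence $\pi_1(F^-)$ normally generates $\pi'_K$. The converse is clear. Taking $F$ of minimal genus gives $w(K)\le2\genus(K)$.

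The Alexander module $H_1(\pi'_K)$ is generated as an abelian group by $w(K)$ elements, and its rank is $\deg\Delta_K$. This gives the lower bound. The deck transformation acts on the free part of this group with a monic integral characteristic polynomial, which is a rational multiple of $\Delta_K$. Since $\Delta_K(1)=\pm1$, the polynomial $\Delta_K$ is monic.
\end{proof}

\subsection{Twisted homology and surgery}
A representation $\rho:\pi_1(Y)\to U(d)$ makes $V=\C^d$ into a local coefficient system on $Y$. Recall that a \emph{cocycle} is a map $z:\pi_1(Y)\to V$ with $z(xy)=z(x)+\rho(x)z(y)$. If the base point lies in $F^\pm$, then $H^1(Y,F^\pm;V)$ is the space of cocycles which vanish on the image of $\pi_1(F^\pm)$. We put the base point on $\partial F\times\{0\}$ and join it to $F^\pm$ by vertical arcs.

Twisted homology bounds the Thurston norm from below \cite{FK06}. We need the version for sutured manifolds due to Friedl and Kim \cite[Theorem~1.1]{FK13}. Combined with Gabai's result \cite{Ga83} that $F$ has minimal genus if and only if its complementary sutured manifold is taut, it reads as follows.

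\begin{theorem}\label{thm:FK}
A Seifert surface $F$ of positive genus with complement $Y$ has minimal genus if and only if $H_1(Y,F^-;V)=0$ for some unitary representation $V$ of $\pi_1(Y)$.
\end{theorem}

Note that $\chi(Y,F^-)=0$, and that the homology of $(Y,F^-)$ vanishes in degrees $0$ and $3$. So $H_1(Y,F^-;V)=0$ implies $H_*(Y,F^-;V)=0$. The dual $V^*$ is the complex conjugate of $V$. Using Poincar\'e duality we conclude that in this situation
\begin{equation}\label{eq:both}
H^1(Y,F^-;V)=H^1(Y,F^+;V)=0.
\end{equation}

The next lemma tells us when surgery kills the relative homology.

\begin{lemma}\label{lem:surgery}
Let $c=c_1\cup\dots\cup c_m$ be a link in $Y$ and let $\rho:\pi_1(Y)\to U(d)$ be trivial on each $c_i$. Assume that both restriction maps
\[ r^\pm:H^1(Y,F^\pm;V)\to H^1(c;V)\]
are isomorphisms. Let $Y'$ be obtained by Dehn surgery on $c$ along slopes none of which is a meridian. Then $\rho$ induces a representation of $\pi_1(Y')$, and $H_1(Y',F^-;V)=0$.
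\end{lemma}

\begin{proof}
Let $Z=Y\sm\nu c$. The pullback of $\rho$ to $Z$ is trivial on the boundary tori, so it extends over $Y'$. Consider the exact sequence
\[ H_2(Y,F^-;V)\to H_2(Y,Z;V)\to H_1(Z,F^-;V)\to H_1(Y,F^-;V)\to0.\]
Poincar\'e duality identifies the first map with $r^+$, up to sign. This map is onto, hence
\[ H_1(Z,F^-;V)\cong H_1(Y,F^-;V).\]
The corresponding sequence for $Y'$ shows that $H_1(Y',F^-;V)$ is the quotient of this space by the classes $\sigma_i\otimes v$, where $\sigma_i$ is the $i$--th surgery slope and $v\in V$. In $H_1(Y,F^-;V)$ we have $\sigma_i\otimes v=n_i\,(c_i\otimes v)$ for an integer $n_i\ne0$. Thus $H_1(Y',F^-;V)$ is the cokernel of
\[ H_1(c;V)\to H_1(Y,F^-;V).\]
The dual of this map is the complex conjugate of $r^-$, which is injective. So the cokernel is zero.
\end{proof}

\subsection{Links which are undone by a 2--handle}
The following construction is a relative of Milnor's Brunnian links built from iterated commutators \cite{Mi54}.

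\begin{lemma}\label{lem:brunn}
Let $Y$ be a compact connected 3--manifold and let $\ell_1,\dots,\ell_r$ be disjoint simple closed curves in $\partial Y$. Let $h_j\in\pi_1(Y)$ be freely homotopic to $\ell_j$, put
\[ k=[\,\dots[[h_1,h_2],h_3],\dots,h_r],\]
and let $u_1,\dots,u_m\in\pi_1(Y)$. Then there is a link $c_1\cup\dots\cup c_m$ in the interior of $Y$ such that $c_i$ is freely homotopic to $[k,u_i]$, and such that the link is an unlink in $Y[\ell_j]$ for every $j$.
\end{lemma}

\begin{proof}
Let $P$ be a disk with $r+1$ holes. Choose an interior base point and standard generators $s_1,\dots,s_{r+1}$ of $\pi_1(P)$. Let $f:[0,1]\to\operatorname{int}P$ be a loop representing $[\,\dots[[s_1,s_2],s_3],\dots,s_{r+1}]$. Its graph $\{(f(t),t)\}$ is an arc in $P\times[0,1]$. Choose an arc $\eta$ in $P$ from the base point to a point $o$ of the outer boundary. We close up the graph with $\eta\times\{0,1\}\cup\{o\}\times[0,1]$, push the result into the interior, and obtain a knot $\kappa\subset P\times[0,1]$.

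Let $P_j$ be $P$ with the $j$--th hole filled in. The loop $f$ is null--homotopic in $P_j$. The graphs of the loops in a based null--homotopy give an isotopy of $\kappa$ to the boundary of $\eta\times[0,1]$. Hence $\kappa$ bounds a disk in $P_j\times[0,1]$.

For each $i$ we now choose a graph in $Y$ which consists of $r+1$ circles joined by arcs to one vertex. For $j\le r$ the $j$--th circle is a parallel copy of $\ell_j$ inside the attaching annulus of the 2--handle. The rest of the graph lies in the interior of $Y$. We choose the arcs and the last circle so that the based loops represent $h_1,\dots,h_r,u_i$. By general position these $m$ graphs are embedded and disjoint.

A regular neighborhood of the $i$--th graph can be identified with $P\times[0,1]$ so that $s_1,\dots,s_{r+1}$ correspond to $h_1,\dots,h_r,u_i$, and so that it meets $\partial Y$ in the annuli over the boundaries of the first $r$ holes. Let $c_i$ be the image of $\kappa$. The 2--handle of $Y[\ell_j]$ contains $m$ disjoint slices which extend these neighborhoods to disjoint copies of $P_j\times[0,1]$. So the $c_i$ bound disjoint disks in $Y[\ell_j]$.
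\end{proof}

\subsection{Hyperbolicity}
We call a compact 3--manifold \emph{hyperbolic} if, after removing its boundary tori, it has a complete hyperbolic metric of finite volume with totally geodesic boundary. We use two known results. The first is part of Kawauchi's theorem on almost identical imitations.

\begin{theorem}\cite[Theorem~1.1]{Ka89}\label{thm:Kaw}
Let $M$ be a compact connected 3--manifold and $L\subset M$ a non--empty compact proper 1--manifold which meets every sphere in $\partial M$ in at least three points. Then there are a proper 1--manifold $L^*\subset M$ with hyperbolic exterior and a bijection $a\mapsto a^*$ from the components of $L$ to those of $L^*$ with the following property. For each component $a$ there is a diffeomorphism $(M,L^*\sm a^*)\to(M,L\sm a)$ which respects the bijection.
\end{theorem}

The second is a special case of Myers' gluing lemma \cite[Lemma~2.1]{My93}, combined with Thurston's hyperbolization theorem \cite{Th82}.

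\begin{lemma}\label{lem:glue}
Let $X$ be a link exterior and $F\subset X$ a connected proper surface with $\chi(F)<0$. Let $Z$ be $X$ split along $F$. Suppose that $Z$ is hyperbolic, and that the two copies of $F$ and their complement in $\partial Z$ are incompressible in $Z$. Then $X$ is hyperbolic.
\end{lemma}

%===========================================
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $J$ and $g$, and let $m=g-\genus(J)\ge1$. We say that we are in the \emph{fibered case} if $J$ is fibered and non--trivial.

\subsection{The surface and the representation}
Let $T$ be a Heegaard torus of $S^3$ with an open disk removed. Choose curves $a,b\subset T$ which meet once, such that $a$ bounds a disk on the positive side and $b$ bounds a disk on the negative side. The complement $Y_T$ of $T$ is the boundary connected sum of the two Heegaard solid tori. Its fundamental group is free on $x=b^+$ and $y=a^-$, while $a^+$ and $b^-$ are null--homotopic.

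Let $F_J$ be a minimal genus Seifert surface of $J$, with complement $Y_J$. In the fibered case we take a fiber. Let
\[ F=F_J\,\natural\,T_1\,\natural\,\cdots\,\natural\,T_m\]
be the boundary connected sum with $m$ split copies of $T$. This is a Seifert surface of genus $g$ for $J$. Its complement $Y$ has fundamental group
\[ \pi_1(Y)=\pi_1(Y_J)*\langle x_1,y_1,\dots,x_m,y_m\rangle .\]
The image of $\pi_1(F^+)$ is generated by that of $\pi_1(F_J^+)$ and by the $x_i$. The image of $\pi_1(F^-)$ is generated by that of $\pi_1(F_J^-)$ and by the $y_i$.

We define a set $\mathcal L$ of disjoint simple closed curves in $\partial Y$.
\begin{enumerate}
\item It contains $\a=a_1^-$ and $\b=b_1^+$.
\item Let $\delta$ be a proper arc in $F$ which lies in $T_1$, meets $a_1$ once and misses $b_1$. Then $\mathcal L$ contains the boundary $e$ of a regular neighborhood of $\a\cup\partial(\delta\times[-1,1])$ in $\partial Y$.
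\item In the fibered case $\mathcal L$ also contains a non--separating curve $\g\subset F_J^-$.
\end{enumerate}
The curves $\a$, $\b$ and (if present) $\g$ are linearly independent in $H_1(Y)$. The curve $e$ bounds a punctured torus in $\partial Y$, which has genus $2g\ge2$. So the curves in $\mathcal L$ are essential and pairwise non--parallel in $\partial Y$.

The curve $e$ bounds a disk in $F\times[-1,1]$, namely the band sum of two copies of $\delta\times[-1,1]$ along $\a$. Hence
\begin{equation}\label{eq:Ye}
Y\subset Y[e]\subset S^3.
\end{equation}
This disk cuts $T_1\times[-1,1]$ into two solid tori with cores $a_1^-$ and $b_1^+$. So $Y_{T_1}[e]$ is the exterior of the Hopf link, and therefore
\begin{equation}\label{eq:hopf}
\langle x_1,y_1\rangle/\nc{e}\cong\Z^2.
\end{equation}

Let $\Gamma\subset SU(2)$ be the binary icosahedral group. It is generated by elements $p,q$ with $p^3=q^5=-1$, and $\Gamma/\{\pm1\}\cong A_5$. We define a unitary representation $\rho$ of $\pi_1(Y)$ on a space $V$.

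If $J$ is fibered or trivial, let $V=\C^2$, $\rho(x_i)=p$ and $\rho(y_i)=q$. On the free group $\pi_1(Y_J)$ let $\rho$ be a homomorphism to $\Gamma$, which in the fibered case sends $\g$ to $p$.

Otherwise let $V_J$ be a representation of $\pi_1(Y_J)$ given by Theorem \ref{thm:FK}, and let $V=\C^2\otimes V_J$. We let $\pi_1(Y_J)$ act on the second factor, and we let $x_i$ and $y_i$ act by $p$ and $q$ on the first factor.

In every case
\begin{equation}\label{eq:YJ}
H^1(Y_J,F_J^\pm;V)=0,
\end{equation}
either because $Y_J$ is a product or by \eqref{eq:both}.

\begin{lemma}\label{lem:k}
Write $\mathcal L=\{\ell_1,\dots,\ell_r\}$. There are elements $h_j\in\pi_1(Y)$ freely homotopic to $\ell_j$ such that for $k=[\,\dots[h_1,h_2],\dots,h_r]$ the endomorphism $\rho(k)-1$ of $V$ is invertible.
\end{lemma}

\begin{proof}
Each $\ell_j$ is represented by an element whose image under $\rho$ is a non--central element of $\Gamma$. This is clear for $\a$, $\b$ and $\g$. For $e$ it follows from \eqref{eq:hopf}, since $A_5$ is not abelian.

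Let $\xi,\zeta\in\Gamma$ be non--central. As $A_5$ is simple with trivial center, there is a conjugate $\zeta'$ of $\zeta$ such that $[\xi,\zeta']$ is non--central. Since $\rho(\langle x_1,y_1\rangle)=\Gamma$, we can thus choose the $h_j$ one after the other so that $\rho(k)$ is a non--central element of $\Gamma$. A non--trivial element of $SU(2)$ does not have the eigenvalue $1$.
\end{proof}

\subsection{The link}
Let $u_i=x_i^3y_i^5$. Note that $\rho(u_i)=1$. We apply Lemma \ref{lem:brunn} to the $u_i$ and to the elements of Lemma \ref{lem:k}, and we obtain a link $c_1\cup\dots\cup c_m\subset Y$. One more component will make it hyperbolic.

\begin{proposition}\label{prop:link}
There is a knot $c_0\subset Y$, disjoint from $c_1,\dots,c_m$, such that the link $\hat c=c_0\cup\dots\cup c_m$ has the following properties.
\begin{enumerate}
\item It is an unlink in $S^3$, and each component is null--homologous in $Y$.
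\item Let $Z=Y\sm\nu\hat c$, and let $\lambda_i\subset\partial Z$ be the Seifert longitude of $c_i\subset S^3$. Then $\lambda_i$ is null--homotopic in $Z[\ell]$ for every $\ell\in\mathcal L$ and every $i$.
\item The link $J\cup\hat c\subset S^3$ is hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be obtained from $Y$ by attaching 2--handles along all curves of $\mathcal L$. Let $L\subset M$ consist of the cocores of these handles, of $c_1,\dots,c_m$, and of an unknot $o$ in a small ball disjoint from the rest. The curves in $\mathcal L$ are essential and pairwise non--parallel, so every sphere in $\partial M$ meets $L$ in at least three points.

Let $L^*$ be given by Theorem \ref{thm:Kaw}. After applying the diffeomorphism associated to the component $o$ we can assume that $a^*=a$ for all components $a\ne o$. We put $c_0=o^*$. The exterior of the cocores is $Y$, so we may regard $c_0$ as a knot in $Y$. Then $Z$ is the exterior of $L^*$, and it is hyperbolic.

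Now let $\ell\in\mathcal L$ and apply the diffeomorphism associated to the cocore of $\ell$. It shows that the pair $(Y[\ell],\hat c)$ is diffeomorphic to $(Y[\ell],o\cup c_1\cup\dots\cup c_m)$. By Lemma \ref{lem:brunn}, $\hat c$ is therefore an unlink in $Y[\ell]$.

Taking $\ell=e$ and using \eqref{eq:Ye} we see that $\hat c$ is an unlink in $S^3$. Since $e$ is null--homologous in $Y$ we have $H_1(Y)=H_1(Y[e])$. This proves (1).

A null--homologous knot in an oriented 3--manifold has a unique longitude which is null--homologous in its exterior. A Seifert surface for $c_i$ in $Y$ shows that this longitude is the same in $Y$, in $S^3$ and in $Y[\ell]$. So the disks bounded by $\hat c$ in $Y[\ell]$ restrict to disks in $Z[\ell]$ bounded by the $\lambda_i$. This proves (2).

Finally, $Z$ is the exterior of $J\cup\hat c$ split along $F$. The boundary of $Z$ is incompressible, and $F^+$, $F^-$ and the annulus between them are essential subsurfaces of it. So (3) follows from Lemma \ref{lem:glue}.
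\end{proof}

Denote the meridian of $c_i$ by $\mu_i$. We call a knot $K$ a \emph{modification} of $J$ if it is obtained by replacing each solid torus $\overline{\nu c_i}$ by a manifold $W_i$ of one of the following two kinds.
\begin{enumerate}
\item[(a)] $W_i$ is a solid torus with meridian $\mu_i+n_i\lambda_i$, where $n_i\in\Z$. This is $1/n_i$--surgery.
\item[(b)] $W_i$ is a knot exterior, with meridian glued to $\lambda_i$ and longitude glued to $\mu_i$.
\end{enumerate}
Since $\hat c$ is an unlink, the ambient manifold is again $S^3$. In both cases
\begin{equation}\label{eq:W}
\pi_1(W_i)\mbox{ is normally generated by }\lambda_i.
\end{equation}
The surface $F$ is a Seifert surface for $K$. By Proposition \ref{prop:link}~(1) each $c_i$ has linking number zero with every curve on $F$. Hence the Seifert form does not change, and
\begin{equation}\label{eq:alex}
\Delta_K=\Delta_J.
\end{equation}

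\subsection{The weight}

\begin{proposition}\label{prop:weight}
Let $K$ be a modification of $J$. The quotient of $\pi'_K$ by the normal closure of one lift of $\a$ is isomorphic to $\pi'_J$. In the fibered case $\pi'_K$ is normally generated by the fundamental group of one lift of $F_J^-$.
\end{proposition}

\begin{proof}
Let $\widetilde Z=\bigcup_{s\in\Z}Z_s$, where the copies $Z_s$ of $Z$ are glued as in Section \ref{sec:cover}. A subscript $s$ denotes the copy of a curve in $Z_s$. The infinite cyclic cover of $X(K)$ is the union of $\widetilde Z$ and of copies $W_{i,s}$ of the $W_i$. On the other hand
\begin{equation}\label{eq:J}
\pi'_J=\pi_1(\widetilde Z)/\nc{\mu_{i,s}\mid 0\le i\le m,\ s\in\Z}.
\end{equation}

Let $Q$ be a quotient of $\pi'_K$. We call $s\in\Z$ \emph{good} if $\ell_s$ dies in $Q$ for some $\ell\in\mathcal L$.

\begin{claim}
If $s$ is good, then every $\pi_1(W_{i,s})$ has trivial image in $Q$, and $s-1$ and $s+1$ are good.
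\end{claim}

Indeed, by Proposition \ref{prop:link}~(2) all $\lambda_{i,s}$ die in $Q$. By \eqref{eq:W} so do all loops in $W_{i,s}$, and in particular the $\mu_{i,s}$. Therefore a loop in $Z_s$ dies in $Q$ as soon as it is null--homotopic in $Y$. This applies to the curves
\[ (a_1^+)_s=(a_1^-)_{s+1}=\a_{s+1}\qquad\mbox{and}\qquad (b_1^-)_s=(b_1^+)_{s-1}=\b_{s-1}.\]
This proves the claim.

Now let $Q=\pi'_K/\nc{\a_0}$. Then $0$ is good, hence every integer is good. By van Kampen's theorem
\[ Q=\pi_1(\widetilde Z)/\nc{\a_0,\ \mu_{i,s},\ \lambda_{i,s}\mid 0\le i\le m,\ s\in\Z}.\]
Each $\a_s=(a_1^+)_{s-1}$ already dies in the group \eqref{eq:J}. By Proposition \ref{prop:link}~(2) so does each $\lambda_{i,s}$. Thus $Q\cong\pi'_J$.

In the fibered case let $Q$ be the quotient of $\pi'_K$ by the normal closure of $\pi_1((F_J^-)_0)$. Then $\g_0$ dies in $Q$, so again every integer is good. It follows that $Q$ is a quotient of $\pi'_J$ in which $\pi_1((F_J^-)_0)$ has trivial image. But $F_J$ is a fiber of $J$, so this group maps onto $\pi'_J$. Hence $Q$ is trivial.
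\end{proof}

\subsection{The genus}
For $n\ne0$ let $K_n$ be the knot obtained from $J$ by $1/n$--surgery on each of $c_1,\dots,c_m$. The component $c_0$ is not used yet.

\begin{proposition}\label{prop:genus}
The surface $F$ is a minimal genus Seifert surface for $K_n$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:surgery} for $c=c_1\cup\dots\cup c_m$. The curve $c_i$ represents $[k,u_i]$ and $\rho(u_i)=1$, so $\rho$ is trivial on $c_i$. Hence $H^1(c;V)=V^m$, and the restriction of a cocycle $z$ is given by the values $z([k,u_i])$.

Let $z$ be a cocycle on $\pi_1(Y)$. Using $\rho(u_i)=1$ we find
\begin{align*}
z([k,u_i])&=(\rho(k)-1)\,z(u_i),\\
z(u_i)&=(1+p+p^2)\,z(x_i)-(1+q+\dots+q^4)\,z(y_i).
\end{align*}
The operator $\rho(k)-1$ is invertible by Lemma \ref{lem:k}. The other two operators are invertible because
\[ (1-p)(1+p+p^2)=2=(1-q)(1+q+\dots+q^4).\]

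By \eqref{eq:YJ}, the space $H^1(Y,F^-;V)$ consists of the cocycles which vanish on $\pi_1(Y_J)$ and on all $y_i$. The values $z(x_i)$ are arbitrary. Likewise $H^1(Y,F^+;V)$ consists of the cocycles which vanish on $\pi_1(Y_J)$ and on all $x_i$, with arbitrary values $z(y_i)$. The formulas above now show that both restriction maps to $H^1(c;V)$ are isomorphisms.

By Lemma \ref{lem:surgery} the complement $Y'$ of $F$ in the surgered sphere satisfies $H_1(Y',F^-;V)=0$. The proposition follows from Theorem \ref{thm:FK}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
By Proposition \ref{prop:link}~(3) and Thurston's hyperbolic Dehn surgery theorem we can fix $n>0$ such that the exterior $X$ of $K_n\cup c_0$ is hyperbolic. The surface $F$ is Thurston norm minimizing in $X(K_n)$ by Proposition \ref{prop:genus}. It is then also norm minimizing in $X$, since a competing surface in $X$ can be capped off inside $\nu c_0$ without increasing its complexity.

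We now use \cite[Corollary~2.4]{Ga87}. It states that a norm minimizing surface in an atoroidal Haken manifold with toral boundary, which misses one boundary torus, remains norm minimizing in all but at most one Dehn filling of that torus. So for all sufficiently large $n_0$, the knot $K$ obtained from $K_n$ by $1/n_0$--surgery on $c_0$ is hyperbolic of genus $g$. The volumes of these knots converge to the volume of $X$ and are strictly smaller, so infinitely many of the knots are distinct.

Each $K$ is a modification of $J$. Statement (1) now follows from \eqref{eq:alex}, and (2) from Proposition \ref{prop:weight}. In the fibered case Proposition \ref{prop:weight} gives
\[ w(K)\le2\genus(J)=\deg\Delta_J=\deg\Delta_K,\]
and Proposition \ref{prop:bounds} gives the opposite inequality. This proves (3).
\end{proof}

%===========================================
\section{Satellites and $\ell^2$--Betti numbers}\label{sec:appl}

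\begin{proof}[{\bf Proof of Theorem \ref{thm:sat}}]
Let $J$ be the unknot, let $g\geq1$ be arbitrary, and choose $n$ such that the exterior $X$ of $K_n\cup c_0$ is hyperbolic. Let $K$ be the modification of $J$ in which $W_1,\dots,W_m$ are given by $1/n$--surgery and $W_0=X(C)$.

We have $X(K)=X\cup X(C)$, and the common torus is incompressible on both sides. So $K$ is a non--trivial satellite with companion $C$. Its winding number is the linking number of $K_n$ and $c_0$, which is zero because $c_0$ misses $F$. By \eqref{eq:alex} we have $\Delta_K=1$. The group $\pi'_K$ is non--trivial while $\pi'_J$ is trivial, so Proposition \ref{prop:weight} shows that $w(K)=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:l2}}]
Let $K$ be a hyperbolic knot of genus $g$ given by Theorem \ref{thm:main} with $J$ the unknot, and let $G=\pi'_K$. Then $G$ is a torsion--free discrete subgroup of $\mathrm{PSL}(2,\C)$, and $w(G)=1$.

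Friedl and L\"uck \cite{FLu19} proved that the $\ell^2$--Betti numbers of the infinite cyclic cover of a non--trivial knot exterior are finite, and that their alternating sum is minus the Thurston norm of the generator of $H^1(X(K))$. This cover is aspherical and homotopy equivalent to a 2--complex. Hence
\[ b_1^{(2)}(G)=2g-1+b_0^{(2)}(G)+b_2^{(2)}(G)\ge2g-1.\qedhere\]
\end{proof}

\begin{remark}
Subgroups of knot groups which violate \eqref{eq:OT} cannot be finitely generated. Indeed, by Scott's core theorem a non--trivial finitely generated subgroup $H$ is the fundamental group of a compact aspherical 3--manifold $N$ with non--empty boundary. By Lott and L\"uck \cite{LL95} we then have
\[ b_1^{(2)}(H)=-\chi(N)\le b_1(N)-1\le w(H)-1.\]
\end{remark}

\end{document}
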